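\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\WWKL}{\mathsf{WWKL}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\CSL}{\mathsf{CSL}}
\newcommand{\LCSL}{\mathsf{LCSL}}
\newcommand{\OVW}{\mathsf{OVW}}
\newcommand{\LOVW}{\mathsf{LOVW}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\uh}{{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
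\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Variable word theorems and weak K\"onig's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Patey proved that neither the Ordered Variable Word theorem nor the Carlson-Simpson Lemma for 1-variable words implies $\ACA_0$. We prove that together they do not imply weak K\"onig's lemma, even for trees of positive measure. We also treat all higher dimensions. The level version of the Carlson-Simpson Lemma admits strong cone avoidance and strong PA avoidance in every dimension, and does not imply Ramsey's theorem for pairs. The version for $n$-variable words in which a solution may use $d$ colors admits PA avoidance if and only if $d$ is at least the $n$th Catalan number.
\end{abstract}

\section{Introduction}

Ramsey's theorem for pairs does not imply arithmetic comprehension~\cite{SS}, and by a theorem of Liu~\cite{Liu1,Liu2} it does not even imply the compactness of Cantor space. This article establishes the same phenomenon for the variable word theorems behind the Dual Ramsey theorem.

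Let $A$ be a non-empty finite alphabet. A \emph{variable word} over $A$ is a finite or infinite sequence of letters of $A$ and variables $x_0,x_1,\dots$ in which every occurrence of $x_{i+1}$ is preceded by an occurrence of $x_i$. Its \emph{dimension} $\dim w$ is its number of variables. Infinite words are required to have infinite dimension, and an \emph{$n$-variable word} is a finite word of dimension $n$. A word is \emph{ordered} if no $x_i$ occurs after an occurrence of $x_{i+1}$. For $|u|\le\dim w$, the word $w[u]$ is obtained by cutting $w$ before the first occurrence of $x_{|u|}$, if there is one, and substituting $u(i)$ for $x_i$. Put
\[
\Sub^n(w)=\{w[e] : \dim e=n,\ |e|<\dim w\}.
\]

\begin{theorem}[Carlson and Simpson~\cite{CS}]
Every finite coloring of the $n$-variable words over $A$ is constant on $\Sub^n(W)$ for some infinite variable word $W$. If $n=0$, then $W$ can be taken ordered.
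\end{theorem}

The first assertion is the \emph{Carlson-Simpson Lemma} $\CSL^n$, and the second is the \emph{Ordered Variable Word theorem} $\OVW^0$. We consider two weakenings. The \emph{thin} version $\CSL^n_{<\infty,d}$ allows $d$ colors on $\Sub^n(W)$. The \emph{levels} of a word are the positions where its variables first occur, together with its length if it is finite. The \emph{level} versions $\LCSL^n$ and $\LOVW^0$ of~\cite{LP} ask that $W$ be \emph{level-homogeneous}: two members of $\Sub^n(W)$ with the same levels have the same color. Over $\RCA_0$, the statement $\CSL^n$ is equivalent to $\LCSL^n\wedge\RT^{n+1}$ \cite[Lemma~8.5]{LP}.

\subsection{Reverse mathematics}

We refer to Simpson~\cite{Sim} for the strictly increasing chain of systems $\RCA_0$, $\WWKL_0$, $\WKL_0$, $\ACA_0$. The second one asserts that every binary tree of positive measure has a path.

A problem \emph{preserves} a property of sets if, whenever $Z$ has the property, each $Z$-computable instance has a solution $Y$ such that $Y\oplus Z$ has it. The preservation is \emph{strong} if this holds for arbitrary instances. \emph{Cone avoidance} refers to the properties of not computing a given set, \emph{PA avoidance} to that of not having PA degree, and \emph{preservation of $\kappa$ hyperimmunities} to those of computing no function that dominates one of $\kappa$ given functions.

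Miller and Solomon~\cite{MS} showed that $\WKL_0$ does not prove $\OVW^0$, and Angl\`es d'Auriac, Liu, Mignoty and Patey~\cite{ALMP} showed that $\ACA_0$ does. The closest earlier work is that of Liu and Patey~\cite{LP}. They proved that $\OVW^0$ implies neither $\RT^2_2$ nor $\ACA_0$, that $\CSL^1$ does not imply $\ACA_0$, and that $\CSL^n$ is equivalent to $\ACA_0$ for $n\ge2$. On the way, they showed that $\LOVW^0$ strongly preserves, and $\LCSL^1$ preserves, any finite number of hyperimmunities. Since then, Le Hou\'erou and Patey~\cite{LHP} have shown that $\WKL_0$ together with $\CSL^1$ for two colors is $\forall\Pi^0_4$-conservative over $\RCA_0+\mathsf{B}\Sigma^0_2$, and Patey~\cite{P26} that $\OVW^0$ is $\Pi^1_1$-conservative over that theory. None of these results separates a variable word theorem from $\WKL_0$. Indeed, the constructions of~\cite{LP} choose paths through $\Pi^0_1$ classes throughout. Such a separation is known for the tree theorem for pairs, a consequence of $\CSL^1$, by Chong, Li, Liu and Yang~\cite{CLLY}.

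\subsection{Main contributions}

Our first theorem replaces $\ACA_0$ by $\WWKL_0$ in both separations of Liu and Patey.

\begin{maintheorem}\label{mt:wkl}
$\OVW^0$ admits strong PA avoidance, and $\CSL^1$ admits PA avoidance. There is an $\omega$-model of $\RCA_0+\OVW^0+\CSL^1$ in which $\WWKL_0$ fails.
\end{maintheorem}

The second shows that the level version is weak in every dimension, although $\CSL^2$ already implies $\ACA_0$.

\begin{maintheorem}\label{mt:level}
For every $n$, the problem $\LCSL^n$ admits strong cone avoidance, strong PA avoidance, and strong preservation of any finite number of hyperimmunities. There is an $\omega$-model of $\RCA_0+\OVW^0+\forall n\,\LCSL^n$ in which $\RT^2_2$ and $\WWKL_0$ both fail.
\end{maintheorem}

The third gives the exact thresholds for the thin versions. The Catalan numbers are defined by $C_0=1$ and $C_{n+1}=\sum_{i\le n}C_iC_{n-i}$.

\begin{maintheorem}\label{mt:catalan}
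Let $n\ge0$ and $d\ge1$. For the problem $\CSL^n_{<\infty,d}$,
\begin{enumerate}
\item[(1)] cone avoidance and PA avoidance each hold if and only if $d\ge C_n$;
\item[(2)] their strong versions each hold if and only if $d\ge C_{n+1}$.
\end{enumerate}
Moreover, $\forall n\,\CSL^n_{<\infty,C_n}$ does not imply $\WWKL_0$ over $\RCA_0$.
\end{maintheorem}

For colorings that depend only on levels, $\CSL^n_{<\infty,d}$ is the thin set theorem $\RT^{n+1}_{<\infty,d}$. Its cone avoidance for large $d$ is due to Wang~\cite{Wang}, and the exact thresholds to Cholak and Patey~\cite{CP}, whose lower bounds we use. Patey~\cite[Section~13.5]{Pth} extended Liu's method to thin set theorems by means of $\Pi^0_1$ classes of colorings, generalizing a principle of Flood~\cite{Flood}.

The shape of our induction comes from these works. The crossing of $\Pi^0_1$ classes in Lemma~\ref{lem:cross} is Liu's idea~\cite{Liu1,Liu2}. From~\cite{LP} we take the idea of combining an infinite Hales-Jewett theorem with witnesses for progress, and the combinatorics of their stability tree. The difficulty specific to words is that a stem constrains even those words whose levels all lie beyond it, so that one cannot extend one stem at a time. Lemma~\ref{lem:extend} overcomes this. A second ingredient is the use of tuples of words, which turns any bound on the number of colors into level-homogeneity.

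\subsection{Organization of the paper}

Section~\ref{sec:prelim} sets up the framework. Section~\ref{sec:hj} proves that an infinite Hales-Jewett theorem is weak. Sections~\ref{sec:limit}--\ref{sec:arbitrary} form an induction on the dimension which bounds the number of colors. In Section~\ref{sec:level} we deduce level-homogeneity and sharpen the bounds. The main theorems are derived in Section~\ref{sec:app}.

\subsection{Notation}

Each alphabet has a distinguished letter $0$. We write $\epsilon$ for the empty word, $\iota_t=x_0\cdots x_{t-1}$ and $\iota=x_0x_1\cdots$. Words of dimension $0$ are called \emph{constant}. All colorings have finite range. All $\Pi^0_1$ classes lie in computably compact spaces, so their images under total computable maps are again $\Pi^0_1$ classes.

\section{Words, targets and reservoirs}\label{sec:prelim}

\subsection{Tuples of words}

A \emph{$k$-word} is a $k$-tuple of variable words with the same levels. Operations on $k$-words are performed coordinatewise, and $\iota_t$, $\iota$, $0^t$ also denote the corresponding diagonal tuples. Up to the end of Section~\ref{sec:level}, ``word'' means $k$-word, for an arbitrary $k\ge1$.

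We treat two settings at once. In the \emph{unordered setting}, let $A_t=A\sqcup\{\star_0,\dots,\star_{t-1}\}$. In the \emph{ordered setting}, all words are ordered, $A_t=A$, and the parameter $n$ is always $0$.

Let $u$ be a word of length $t$ over $A$, and $\tau$ a finite or infinite word over $A_t$. The word $u*\tau$ over $A$ is $u$ followed by a copy of $\tau$ in which $\star_i$ becomes $u(i)$ and $x_i$ becomes $x_{\dim u+i}$. This operation is associative once $(A_t)_N$ is identified with $A_{t+N}$. Every word $e$ of length at least $t$ and dimension at most $n$ has the form $(e\uh t)*\tau$. Comparing symbols gives the following.
\begin{enumerate}
\item[(W1)] If $|u|=t$, then $(\iota_t*U)[u*\tau]=u*U[\tau]$.
\item[(W2)] If $|c|=\dim u$, the words $(u*\tau)[c*\sigma]$ are exactly the words $u[c]*\tau[\sigma']$. One passes between $\sigma$ and $\sigma'$ by replacing letters by letters, in a way that depends only on $u$.
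\end{enumerate}
Explicitly, $\star_j$ in $\sigma$ becomes $\star_i$, where $i$ is the first position of $x_j$ in $u$. Conversely, $\star_i$ in $\sigma'$ becomes $u(i)$ if this is a letter, and $\star_j$ if $u(i)=x_j$.

A \emph{full subword} of a finite word $w$ is a word $w[\sigma]$ with $|\sigma|=\dim w$. Let $\Top(w)$ be the set of its constant full subwords. Write $\tau\sqsubseteq w$ if $\tau*p$ is a full subword of $w$ for some constant $p$. This relation is transitive, $\epsilon\sqsubseteq w\sqsubseteq w*\rho$, and $\tau\sqsubseteq w$ implies $\Sub^i(\tau)\subseteq\Sub^i(w)$. If $u'$ is a full subword of $u$ and $\tau'\sqsubseteq\tau$, then $u'*\tau'\sqsubseteq u*\tau$ by (W2). If $U$ is infinite and $\sigma$ is finite, then $U[\sigma]\sqsubseteq U\uh N$ for all large $N$. \emph{Upward closed} always refers to $\sqsubseteq$.

\subsection{Targets}

The following notion combines hyperimmunity with the constant-bound enumerations of Liu~\cite{Liu2}.

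\begin{definition}
A \emph{target} is a sequence $D=(D_z)_{z\in\NN}$ of sets of integers such that either $D_z\subseteq[0,2^z)$ for all $z$ (the \emph{bounded} case), or $D_z=[h(z),\infty)$ for some function $h$. A \emph{$b$-guess at $z$} is a set of at most $b$ integers, contained in $[0,2^z)$ in the bounded case. It is \emph{wrong} if it is disjoint from $D_z$. A \emph{$b$-trace} of $D$ maps each $z$ to the canonical index of a $b$-guess at $z$ which is not wrong. A set \emph{avoids} $D$ if it computes no $b$-trace of $D$, for any $b$.
\end{definition}

\begin{example}\label{ex:targets}
Identify $[0,2^z)$ with the binary strings of length $z$.
\begin{enumerate}
\item[(a)] $Z$ avoids $([h(z),\infty))_z$ if and only if $h$ is $Z$-hyperimmune.
\item[(b)] $Z$ avoids $(\{E\uh z\})_z$ if and only if $E\not\le_T Z$. Indeed, a trace computes a tree of bounded width with path $E$, and all paths of such a tree are isolated.
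\item[(c)] For $z=\langle e,m\rangle$, let $D_z=\{\Phi_e(e)\}$ if $\Phi_e(e){\downarrow}<m$, and $D_z=[0,2^z)$ otherwise. Every PA degree computes a $1$-trace. Given a $b$-trace, choosing a number $\le b$ outside the guess at $\langle e,b+1\rangle$ defines a bounded diagonally non-computable function, which has PA degree~\cite{Joc}. So the sets avoiding $D$ are those of non-PA degree.
\item[(d)] Let $D_z$ consist of the initial segments of length $z$ of the members of $\{X:\forall m\ K(X\uh m)\ge m-1\}$, where $K$ is prefix-free complexity. This $\Pi^0_1$ class has positive measure, and each of its members computes a $1$-trace. The empty set avoids $D$, since the strings in a computable trace have complexity $O(\log z)$.
\end{enumerate}
\end{example}

Up to the end of Section~\ref{sec:level}, fix a finite number $\kappa\ge1$ of targets. A set is \emph{weak} if it avoids all of them. An \emph{ideal} is a countable Turing ideal of weak sets. We say \emph{$\I$-c.e.}\ and \emph{$\I$-closed} for $\Sigma^0_1$ and $\Pi^0_1$ relative to a member of the ideal $\I$. The next lemma takes the place of a basis theorem.

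\begin{lemma}\label{lem:compact}
Fix one of the targets and a bound $b$. Let $Q$ be a non-empty $\I$-closed class, and let ``$X$ yields $o$ at $z$'' be an $\I$-c.e.\ relation, where $o$ ranges over the $b$-guesses at $z$. Then one of the following holds.
\begin{enumerate}
\item[(1)] Every $X\in Q$ yields a wrong guess at some $z$.
\item[(2)] There are $z$ and non-empty $\I$-closed classes $Q_1,\dots,Q_s\subseteq Q$, with $s\ge1$, such that whenever $X^i\in Q_i$ for each $i$, no guess is yielded at $z$ by all the $X^i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose (2) fails. In the bounded case there are finitely many guesses $o$ at $z$, so one of the classes $\{X\in Q: X\text{ does not yield }o\text{ at }z\}$ is empty. A member of $\I$ finds such an $o$ from $z$. The resulting function is not a trace, which gives (1).

In the other case, every $X\in Q$ yields a guess at every $z$, as otherwise (2) holds with $s=1$. By compactness, there is a function $g\in\I$ such that every $X\in Q$ yields at $z$ a subset of $[0,g(z)]$. Since $g(z)<h(z)$ for some $z$, we get (1).
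\end{proof}

\subsection{Reservoirs and requirements}

A \emph{reservoir} is an infinite word $U$ equipped with an ideal $\I_U$ containing it. It is \emph{above} $\I$ if $\I_U\supseteq\I$. If $V$ is a reservoir above $\I_U$, we equip $U[V]$ with $\I_V$ and write $U[V]\le U$. If moreover $V$ has the form $\iota_t*V'$, we write $U[V]\le_tU$. The word $u*V$ is also equipped with $\I_V$, and a computable modification of a reservoir keeps its ideal.

A family $\Sc$ of finite words is \emph{$\I$-dense} if for every reservoir $U$ above $\I$ there is $\sigma$ with $U[\sigma]\in\Sc$. In that case $\{\sigma:U[\sigma]\in\Sc\}$ is $\I_U$-dense. A finite intersection of upward closed $\I$-dense families is $\I$-dense.

A \emph{requirement over $\I$} consists of a set $Z\in\I$, a Turing functional $\Phi$, one of the targets, and a bound $b$. A finite word $v$ \emph{outputs $o$ at $z$} if $\Phi^{Z\oplus v}(z)$ converges to the $b$-guess $o$. It \emph{wins} if it outputs a wrong guess at some $z$. An infinite word $G$ \emph{meets} the requirement if some initial segment wins, or if there is $z$ at which no initial segment has an output. If $G$ meets the countably many requirements over $\I$, then $G$ and $\I$ generate an ideal, so $G$ becomes a reservoir above $\I$.

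\begin{lemma}[Fusion]\label{lem:fusion}
Let $\mathcal P(W,t)$ be a property of reservoirs $W$ above $\I$ which passes from $W$ to every $W'\le_tW$. Suppose that for all $W$ and $t$, it holds for some $W'\le_tW$. Then some $W$ above $\I$ satisfies $\mathcal P(W,t)$ for infinitely many $t$.
\end{lemma}
\begin{proof}
We build $t_0<t_1<\cdots$ and $W_{s+1}\le_{t_s}W_s$ with $\mathcal P(W_s,t_s)$. Stage $s$ treats a requirement over $\I_{W_s}$, scheduled so that every requirement over $\bigcup_s\I_{W_s}$ is treated. If some $W_s[\iota_{t_s}*\tau]$ wins, let $W'=W_s[\iota_{t_s}*\tau*\iota]$ and $t_{s+1}=t_s+\dim\tau+1$. Otherwise Lemma~\ref{lem:compact}, for a one-point class, gives $z$ at which none of these words has an output. Let then $W'=W_s$ and $t_{s+1}=t_s+1$. In both cases choose $W_{s+1}\le_{t_{s+1}}W'$ with $\mathcal P(W_{s+1},t_{s+1})$.

The word $W=\bigcup_sW_s[\iota_{t_s}]$ meets all the requirements. With the ideal generated by $W$ and $\bigcup_s\I_{W_s}$, it satisfies $W\le_{t_s}W_s$ for every $s$.
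\end{proof}

\section{Strong weakness of an infinite Hales-Jewett theorem}\label{sec:hj}

Fix $n$. Two words of the same length and of the same dimension, at most $n$, are \emph{related} if they are constant, or agree up to and including the first occurrence of their last variable. Let $g$ color the words of length $|v|$. We call $v$ \emph{$g$-stable} if $g(v[c])=g(v[c'])$ for all related $c,c'$ of length $\dim v$. Then $g$ is constant on $\Top(v)$, and every full subword of $v$ is $g$-stable. This section proves the following theorem.

\begin{theorem}\label{thm:hj}
Let $\I$ be an ideal, $L\ge1$, and $T\subseteq\NN$ an infinite set. For $t\in T$, let $g_t$ be an $L$-coloring of the words of length $t$. There is a reservoir $G$ above $\I$ such that $G\uh t$ is $g_t$-stable for infinitely many $t\in T$.
\end{theorem}

\subsection{Large families}

A set of words of length $t$ is \emph{$L$-universal} if it has a $g$-stable member for every $L$-coloring $g$ of the words of length $t$. A family of finite words is \emph{large} if it includes an $L$-universal set for every $L$, and \emph{small} otherwise. Thus $\Sc$ is small if and only if, for some $L$ and some sequence $(g_t)_{t\in\NN}$ of $L$-colorings, no $v\in\Sc$ is $g_{|v|}$-stable. Product colorings show that a finite union of small families is small. By the Hales-Jewett theorem~\cite{HJ} over the alphabet $A^k$, the $1$-variable words form a large family.

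\begin{lemma}\label{lem:product}
Let $I$ be an $L$-universal set of words of length $t$ over $A$, and let $m$ be the number of all words of length $t$. Let $K$ be an $L^m$-universal set of words over $A_t$. For $u\in I$ and $w\in K$, let $\tau_{u,w}$ be a full subword of $w$. Then the words $u*\tau_{u,w}$ form an $L$-universal set.
\end{lemma}
\begin{proof}
Given $g$, let $\hat g(\rho)=(g(a*\rho))_{|a|=t}$ and choose a $\hat g$-stable $w\in K$. The value of $\hat g$ on $\Top(w)$ is an $L$-coloring $g'$ of the words of length $t$. Choose a $g'$-stable $u\in I$.

Two related words of length $\dim(u*\tau_{u,w})$ can be written $c*\sigma$ and $c'*\sigma'$ with $|c|=|c'|=\dim u$, where either $c=c'$ and $\sigma,\sigma'$ are related, or $c,c'$ are related and $\sigma,\sigma'$ are constant. By (W2), their images under $u*\tau_{u,w}$ have the same color. This follows from the $\hat g$-stability of $\tau_{u,w}$ in the first case, and from the $g'$-stability of $u$ in the second.
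\end{proof}

We shall say that such a $K$ is \emph{sufficiently universal}.

\begin{lemma}\label{lem:select}
Fix one of the targets and a bound $b$. Let ``$w$ carries the $b$-guess $o$ at $z$'' be an $\I$-c.e.\ relation. If for each $z$ the words carrying a guess at $z$ form a large family, then so do the words carrying a wrong guess.
\end{lemma}
\begin{proof}
Given $L$, apply Lemma~\ref{lem:compact} to the class of all sequences $(g_t)$ of $L$-colorings, where a sequence yields whatever is carried by a $g_{|w|}$-stable word $w$. Case (2) is impossible, because some word carrying a guess at $z$ is stable for the product of $X^1,\dots,X^s$. So (1) holds for every $L$.
\end{proof}

\subsection{Enumerable families}

\begin{lemma}\label{lem:ce}
Every upward closed, $\I$-dense, $\I$-c.e.\ family is large.
\end{lemma}
\begin{proof}
Let $\Sc$ be upward closed, $\I$-c.e.\ and small. We build a reservoir above $\I$ with no initial segment in $\Sc$, which shows that $\Sc$ is not $\I$-dense.

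A condition is a finite set of \emph{parts} $(v_j,\Bc_j)$. The stems $v_j$ have a common length $t$, the $\Bc_j$ are upward closed $\I$-c.e.\ families over $A_t$, and $\bigcap_j\Bc_j$ is small. A condition has at least one part. We always discard parts with $\epsilon\in\Bc_j$, which does not change the intersection. A part \emph{allows} the words $v_j*\tau$ with $\tau\notin\Bc_j$. We start with $\{(\epsilon,\Sc)\}$.

To extend a condition, pass to a minimal set of parts with small intersection, and choose one of them, $(v,\Bc)$. The intersection $\Tc$ of the remaining families is large, while $\Tc\cap\Bc$ is small. We shall define a large upward closed $\Tc'$, a family $\Bc'\supseteq\Bc$ with $\Tc'\cap\Bc'$ small, and a full subword $\tau_w$ of each $w\in\Tc'$. By default, $\Bc'=\Bc$ and $\tau_w=w$.

To add a variable, let $\Tc'=\{w\in\Tc:\dim w\ge1\}$, which is large by Lemma~\ref{lem:product}. To meet a requirement, let $\Sc_z$ be the family of those $w$ such that $v*\tau$ has an output at $z$ for some $\tau\sqsubseteq w$. If some $\Tc\cap\Sc_z$ is small, put $\Tc'=\Tc$ and $\Bc'=\Bc\cup\Sc_z$. Otherwise let $\Tc'$ consist of those $w\in\Tc$ with a full subword $\tau_w$ such that $v*\tau_w$ wins. It is large by Lemma~\ref{lem:select}.

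Choose $L$ such that $\Tc'\cap\Bc'$ includes no $L$-universal set, and an $L$-universal set $I\subseteq\Tc'$. The new parts are
\[
\bigl(v*\tau_w,\ \{\rho:w*\rho\in\Bc'\}\bigr)\qquad(w\in I).
\]
If the intersection of their families were large, Lemma~\ref{lem:product} would give an $L$-universal subset of $\Tc'\cap\Bc'$. So they form a condition. Since $\tau_w*\rho\sqsubseteq w*\rho$, every word they allow has the form $v*\tau$ with $\tau\notin\Bc'$.

Alternate the two kinds of steps. The parts form an infinite finitely branching tree, and the union of the stems along a path is the desired reservoir.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hj}}

A condition is a triple $(W,t,I)$, where $W$ is a reservoir above $\I$ and $I$ is an $L$-universal set of words of length $t$. The stem of $u\in I$ is $W[u]$. We start with $(\iota,0,\{\epsilon\})$. We may \emph{shrink} $W$ to any $W'\le_tW$, and we may lengthen the words of $I$ by Lemma~\ref{lem:product}. All later stems descending from $u$ then have the form $W[u*\tau]$. Each stage has three steps.

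First we treat a requirement over $\I$. For $u\in I$, let $\Sc_{u,z}$ be the family of $\tau$ such that $W[u*\tau]$ has an output at $z$. If it is not $\I_W$-dense, then by (W1) a shrinking makes it empty. So we may assume that for each $u$, either some $\Sc_{u,z}$ is empty or all are dense. Let $I_1$ be the set of $u$ of the second kind. Say that $w$ carries $\bigcup_{u\in I_1}o_u$ at $z$ if for every $u\in I_1$ there is $\tau\sqsubseteq w$ such that $W[u*\tau]$ outputs $o_u$ at $z$. By Lemmas~\ref{lem:ce} and~\ref{lem:select}, there is a sufficiently universal set $K$ of words carrying wrong guesses. Apply Lemma~\ref{lem:product}, choosing $\tau_{u,w}$ so that $W[u*\tau_{u,w}]$ wins when $u\in I_1$.

Second, we add a variable to every stem, again by Lemma~\ref{lem:product}.

Third, we consider each $u\in I$ in turn. Call $N\in T$ a \emph{success} of a word $v$ if $N\le|v|$ and $v\uh N$ is $g_N$-stable. If, for some constant $p$, the word $W[u*p]$ has a success greater than $|W[u]|$, shrink $W$ to $W[\iota_t*p*\iota]$. The stem of $u$ gains a success. Otherwise call $u$ \emph{exhausted}. Since successes pass to full subwords, no $W[u*\tau]$ then has a success greater than $|W[u]|$.

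The members of the successive sets $I$ form a finitely branching tree. Every $N\in T$ is a success of some stem: at a late stage, take $u\in I$ stable for the coloring $a\mapsto g_N(W[a]\uh N)$. Hence there is a path along which the descendants of each node have infinitely many successes in total. No node of this path is exhausted, so the union $G$ of its stems is as required. \qed

\begin{corollary}\label{cor:dense}
Every upward closed $\I$-dense family is large.
\end{corollary}
\begin{proof}
Otherwise apply Theorem~\ref{thm:hj} to a sequence witnessing smallness. Infinitely many initial segments of $G$ lie outside the family, contrary to density.
\end{proof}

\section{Limit colorings}\label{sec:limit}

We now introduce the two quantities to be bounded.

\begin{definition}
Let $d_n\le\infty$ be least such that, for all $k$, $A$ and $\I$, every coloring of the $n$-variable words takes at most $d_n$ values on $\Sub^n(W)$ for some reservoir $W$ above $\I$. Put $d_{-1}=1$.

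Let $r_n\le\infty$ be least such that, for all $k$, $A$, $\I$ and $\ell$, every non-empty $\I$-closed class of $\ell$-colorings of the $n$-variable words has a member which takes at most $r_n$ values on $\Sub^n(W)$ for some reservoir $W$ above $\I$.
\end{definition}

Composing colorings with a reservoir shows that $W$ can be found below any given reservoir. So these bounds can be applied to finitely many colorings in succession.

A finite word $e$ \emph{straddles} $M$ if it has a level $<M$ and $|e|\ge M$. In that case, let $e^M$ be $e$ cut at its last level below $M$. In the rest of this section, suppose that $n\ge1$ and that $d_0,\dots,d_{n-1}$ are finite.

\begin{lemma}\label{lem:limit}
Let $f$ color the $n$-variable words. There are a reservoir $W$ above $\I$ and, for $i<n$, maps $g_i$ from the $i$-variable words to sets of at most $d_{n-1-i}$ colors, with the following property. For every infinite word $S$ and every $M$, there is $q$ such that $S'=S[\iota_M*0^q*\iota]$ satisfies
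\[
f(W[S'[e]])\in g_i(S'[e^M]),\qquad i=\dim e^M,
\]
for every $n$-variable word $e$ straddling $M$.
\end{lemma}
\begin{proof}
For a reservoir $V$ and a word $a$ of length $t$ with $1\le\dim a\le n$, put
\[
\gamma_t(a)=\{f(V[a*e]):\dim e=n-\dim a\}.
\]
For the other words of length $t$, put $\gamma_t(a)=\emptyset$. By (W1), passing to a suitable $V'\le_tV$ ensures $|\gamma_t(a)|\le d_{n-\dim a}$ for all $a$ of the first kind, and this persists under $\le_t$. By Lemma~\ref{lem:fusion}, fix $V$ for which it holds for infinitely many $t$. By Theorem~\ref{thm:hj}, there are a reservoir $G$ above $\I_V$ and an infinite set $T$ of such $t$ for which $G\uh t$ is $\gamma_t$-stable. Let $W=V[G]$.

For an $i$-variable word $v$ and large $t\in T$, let $g_{i,t}(v)=\gamma_t((G\uh t)[v\,x_i\,0\cdots0])$, where the zeros fill the argument to length $\dim(G\uh t)$. Thin out $T$ so that these maps converge pointwise, and let $g_i$ be the limits.

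Given $S$ and $M$, choose $t\in T$ such that $q=\dim(G\uh t)\ge|S[\iota_M]|$, and $g_{i,t}(S[v])=g_i(S[v])$ whenever $|v|<M$ and $\dim v=i<n$. In $S'$, the variables $x_0,\dots,x_{M-1}$ first occur before position $q$, and $x_M$ does not. Let $e$ straddle $M$, with $\dim e^M=i$. Then $c=S'[e]\uh q$ has dimension $i+1$ and begins with $S[e^M]\,x_i$. The word $G[S'[e]]$ begins with $a=(G\uh t)[c]$. Therefore, by stability,
\[
f(W[S'[e]])\in\gamma_t(a)=g_{i,t}(S[e^M])=g_i(S'[e^M]).\qedhere
\]
\end{proof}

\begin{definition}
A set $Y$ of $n$-variable words is \emph{full} on a reservoir $U$ if, for all $U'\le U$ and $M$, there is $U''\le_MU'$ such that $U''[e]\in Y$ for every $n$-variable word $e$ straddling $M$.
\end{definition}

A set full on $U$ is full on every $U'\le U$. The sets full on $U$ are closed under finite intersection, since the property of $U''$ persists under $\le_M$.

\begin{corollary}\label{cor:full}
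Let $\delta_n=\sum_{i<n}d_id_{n-1-i}$. For every coloring $f$ of the $n$-variable words and every reservoir $U$, there is a set $\Theta$ of at most $\delta_n$ colors such that $f^{-1}(\Theta)$ is full on some $U'\le U$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:limit} to $e\mapsto f(U[e])$ and $\I_U$. Choose $S$ above $\I_W$ such that each $g_i$ takes at most $d_i$ values on $\Sub^i(S)$. Let $\Theta$ be the union of all these values, and $U'=U[W[S]]$.
\end{proof}

\section{Effectively closed classes of colorings}\label{sec:closed}

Put $\delta_0=1$. This section is devoted to the following theorem.

\begin{theorem}\label{thm:closed}
If $d_i$ is finite for all $i<n$, then $r_n\le\delta_n$.
\end{theorem}

\subsection{Covers}

If $n\ge1$, a \emph{point} for $\I$ is a reservoir $\xi$ above $\I$, and a set $Y$ of $n$-variable words \emph{holds at} $\xi$ if it is full on $\xi$. If $n=0$, a point is a constant word, $\xi'\le\xi$ means $\xi'=\xi$, and $Y$ holds at $\xi$ if $\xi\in Y$. A finite tuple $X=(X_j)_{j\in J}$ of sets of $n$-variable words is an \emph{$\I$-cover} if for every point $\xi$, some $X_j$ holds at some $\xi'\le\xi$.

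Let $V$ be a reservoir over an alphabet $B$, and $a$ a constant word of length $N$ over $B$. We write $Y^{V,a}$ for the set of $n$-variable words $e$ over $B_N$ such that $V[a*e]\in Y$.

\begin{lemma}\label{lem:pull}
If $X$ is an $\I$-cover and $V$ is above $\I$, then $(X_j^{V,a})_{j\in J}$ is an $\I_V$-cover.
\end{lemma}
\begin{proof}
This is clear for $n=0$. Let $n\ge1$, and let $\xi$ be a reservoir over $B_N$ above $\I_V$. Write $\sigma^a$ for the result of replacing each $\star_i$ by $a(i)$ in a word $\sigma$ over $B_N$. Then $(a*\xi)[\sigma^a]=a*\xi[\sigma]$. There are $j$ and a reservoir $S$ over $B$ such that $X_j$ is full on $V[a*\xi][S]=V[a*\xi[S]]$.

Let $\xi'\le\xi[S]$ and $M\in\NN$. Since $V[a*\xi']\le V[a*\xi[S]]$, there is a reservoir $R=\iota_M*R'$ over $B$ such that $V[a*\xi'][R][e]\in X_j$ for every $n$-variable $e$ over $B$ straddling $M$. For such $e$ over $B_N$, we get $V[a*\xi'[R][e]]=V[a*\xi'][R][e^a]\in X_j$. So $X_j^{V,a}$ is full on $\xi[S]$.
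\end{proof}

\subsection{Notion of forcing}

\begin{definition}
A \emph{condition} is a tuple $(W,t,(u_j)_{j\in J},P)$. Here $W$ is a reservoir over $A$, $J$ is a finite set of \emph{parts}, the $u_j$ are words of length $t$, and $P$ is a non-empty $\I_W$-closed class of $\I_W$-covers over $A_t$ indexed by $J$. The \emph{stem} of $j$ is $W[u_j]$. The part $j$ \emph{allows} the words $W[u_j*\tau]$ such that $\tau$ is finite and $\Sub^n(\tau)\subseteq X_j$ for some $X\in P$.

In an \emph{extension} of a condition, the ideal may grow, and each new part has an old part as its parent. Its stem extends the stem of the parent, and it allows only words allowed by the parent.
\end{definition}

The simplest extensions are \emph{restrictions}. Choose a reservoir $U$ over $A_t$ above $\I_W$, replace $W$ by $W[\iota_t*U]$ and each $X\in P$ by $(X_j^{U,\epsilon})_j$, and pass to a non-empty $\I_U$-closed subclass. This gives an extension by (W1) and Lemma~\ref{lem:pull}.

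A family $\Gc$ of words over $A_t$ is \emph{available to $j$} if, for every $X\in P$, the family $\{\tau\in\Gc:\Sub^n(\tau)\subseteq X_j\}$ is $\I_W$-dense. The family of all words is always available, as $\Sub^n(\tau)$ is empty for constant $\tau$.

Given a requirement, the part $j$ is \emph{rich} if $\{\tau:W[u_j*\tau]\text{ wins}\}$ is available to it. It \emph{settles} the requirement if its stem wins, or if there is $z$ at which no word it allows has an output.

\subsection{Extension lemmas}

\begin{lemma}[$\Pi^0_1$-extension]\label{lem:cross}
Fix a condition and a requirement over $\I_W$. There is an extension in which every part is rich or settles the requirement.
\end{lemma}
\begin{proof}
Restrictions preserve richness, so we may assume that no restriction has more rich parts. Let $j_0,\dots,j_{m-1}$ be the parts which are not rich. We build a finite tree of non-empty $\I_W$-closed classes $Q_\nu$, with $P$ at the root and all leaves at depth $m$, in which children are subclasses of their parent. For each node $\nu$ of depth $i<m$ there will be $z$ such that:
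\begin{itemize}
\item[$(\dagger)$] if $X^\mu\in Q_\mu$ for each child $\mu$ of $\nu$, and $\Sub^n(\tau)\subseteq\bigcap_\mu X^\mu_{j_i}$, then $W[u_{j_i}*\tau]$ has no output at $z$.
\end{itemize}
We treat the nodes one at a time. The part $j_i$ is not rich in the restriction to $Q_\nu$. Let $X\in Q_\nu$ and a reservoir $U$ witness this. Restrict $W$ and all classes built so far to $U$, which preserves $(\dagger)$ at the earlier nodes. Say that a cover $X'$ yields the outputs of the words $W[u_{j_i}*\tau]$ with $\Sub^n(\tau)\subseteq X'_{j_i}$. The restriction of $X$ yields no wrong guess. So case (2) of Lemma~\ref{lem:compact} holds for $Q_\nu$, and provides the children of $\nu$.

The new class is the image of the product of the classes at the leaves, under the map which sends $(X^\lambda)_\lambda$ to the following tuple of sets.
\begin{itemize}
\item For each rich $j$ and each leaf $\lambda$, the set $X^\lambda_j$. This part has parent $j$, and is rich.
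\item For each node $\nu$ of depth $i<m$ and each choice of a leaf $\lambda_\mu$ at or above every child $\mu$ of $\nu$, the set $\bigcap_\mu X^{\lambda_\mu}_{j_i}$. This part has parent $j_i$, and settles the requirement by $(\dagger)$.
\end{itemize}
Each new part keeps the word $u_j$ of its parent.

It remains to see that these tuples are covers. Below any point there is a point $\xi$ such that, for each leaf $\lambda$, some $X^\lambda_{j(\lambda)}$ holds at $\xi$. Suppose that no new set holds at $\xi$. Then no $j(\lambda)$ is rich. Moreover, every node of depth $i<m$ has a child such that $j(\lambda)\ne j_i$ for all leaves $\lambda$ at or above it. Following such children from the root, we reach a leaf with $j(\lambda)\notin\{j_0,\dots,j_{m-1}\}$, a contradiction.
\end{proof}

The next lemma extends all stems at once. Each failed attempt produces a coloring of constant words by parts, and a pigeonhole argument bounds the number of failures.

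\begin{lemma}[$\Sigma^0_1$-extension]\label{lem:extend}
Let $(W,t,(u_j)_{j\in J},P)$ be a condition, and let $\Gc_j$ be available to $j$ for each $j\in J$. There is an extension in which the stem of every part with parent $j$ extends $W[u_j*\tau]$ for some $\tau\in\Gc_j$.
\end{lemma}
\begin{proof}
Let $B=A_t$. A \emph{state} $(V,N,Q)$ consists of a reservoir $V$ over $B$ above $\I_W$, an integer $N$, and a non-empty $\I_V$-closed class $Q\subseteq P$. For $j\in J$ and a word $u$ of length $N$ over $B$, the pair $(j,u)$ is \emph{secured} in this state if
\begin{enumerate}
\item[(a)] $V[u]$ has an initial segment in $\Gc_j$;
\item[(b)] $V[(u*\iota)[e]]\in X_j$ for all $X\in Q$ and all $n$-variable words $e$ with a level below $\dim u$.
\end{enumerate}
By (W1) and (W2), the pair $(j,u*p)$ is then secured in every state $(V',N+|p|,Q')$ with $p$ constant, $V'\le_NV$ and $Q'\subseteq Q$. Put
\[
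X_{j,u}=\bigcap_{a\in\Top(u)}X_j^{V,a}.
\]
The state is \emph{successful} if for every $X\in Q$, the sets $X_{j,u}$ with $(j,u)$ secured form an $\I_V$-cover.

A successful state gives the extension we want. Its reservoir is $W[\iota_t*V]$, its parts are the secured pairs $(j,u)$, with word $u_j*u$ and parent $j$, and its class is the image of $Q$. The stems are $W[u_j*V[u]]$, and are as required by (a). To check the allowed words, suppose that $X\in Q$ and $\Sub^n(\tau)\subseteq X_{j,u}$. Consider a member $V[(u*\tau)[e]]$ of $\Sub^n(V[u*\tau])$. If $e$ has a level below $\dim u$, it lies in $X_j$ by (b) and (W2). Otherwise it equals $V[a*e']$ with $a\in\Top(u)$ and $e'\in\Sub^n(\tau)$, so again it lies in $X_j$.

Suppose, for a contradiction, that no state is successful. Let $m=|J|$ and $L=m^{m+1}$. Starting from $(\iota,0,P)$, we construct states $(V_i,N_i,Q_i)$, maps $\chi_i$ from the constant words of length $N_i$ to $J$, and sets $K_i$ of words of length $N_{i+1}-N_i$ over $B_{N_i}$. We shall have $V_{i+1}\le_{N_i}V_i$ and $Q_{i+1}\subseteq Q_i$, the set $K_i$ will be sufficiently universal for $L$ and the length $N_i$, and:
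\begin{enumerate}
\item[(1)] if $(j,u)$ is secured in state $i$, then $\chi_i$ is not constantly $j$ on $\Top(u)$;
\item[(2)] for every constant $a$ of length $N_i$ and every $w\in K_i$, there is a full subword $\tau$ of $w$ such that $(\chi_i(a),a*\tau)$ is secured in state $i+1$.
\end{enumerate}

\emph{Choice of $\chi_i$.} Since state $i$ is not successful, there are $X\in Q_i$ and a point $\xi$ such that no $X_{j,u}$ with $(j,u)$ secured holds at any $\xi'\le\xi$. By Lemma~\ref{lem:pull}, we may refine $\xi$ so that for each constant $a$ of length $N_i$, the set $X_j^{V_i,a}$ holds at $\xi$ for some $j=\chi_i(a)$. The sets holding at $\xi$ are closed under finite intersection, so (1) follows.

\emph{Choice of $K_i$.} Let $R=\xi$ if $n\ge1$. If $n=0$, let $R=\iota$ with the ideal $\I_{V_i}$. For each $a$, consider the words $\tau_0$ such that
\begin{equation}\label{eq:witness}
V_i[a*R[\tau_0]]\in\Gc_{\chi_i(a)}
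\quad\text{and}\quad
\Sub^n(V_i[a*R[\tau_0]])\subseteq X_{\chi_i(a)}.
\end{equation}
They form an $\I_R$-dense family, as one sees by applying availability to the reservoirs $V_i[a*R[U]]$. By Corollary~\ref{cor:dense}, the intersection over $a$ of the upward closures of these families is large. Let $K_i$ be a sufficiently universal subset of it, with words of length $M$.

\emph{The next state.} If $n\ge1$, use fullness to choose $R'\le_MR$ such that $V_i[a*R'[e]]\in X_{\chi_i(a)}$ for all $a$ and all $n$-variable $e$ straddling $M$. If $n=0$ there are no such $e$, and we take $R'=R$. Put $V_{i+1}=V_i[\iota_{N_i}*R']$ and $N_{i+1}=N_i+M$. Let $Q_{i+1}$ consist of the $X'\in Q_i$ such that
\[
V_{i+1}[a*e]\in X'_{\chi_i(a)}\iff V_{i+1}[a*e]\in X_{\chi_i(a)}
\]
for all $a$ and all $n$-variable $e$ with a level below $M$. All but finitely many of these $e$ straddle $M$, and for those the right side is true. So $Q_{i+1}$ is $\I_{V_{i+1}}$-closed, whatever the complexity of $X$, and it contains $X$.

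For (2), take $\tau=\tau_0*p$ with $\tau_0$ as in \eqref{eq:witness} and $p$ constant. Clause (a) is clear. The words in clause (b) have the form $V_{i+1}[a*e]$, where $e$ straddles $M$ or belongs to $\Sub^n(\tau_0)$. They lie in $X_{\chi_i(a)}$, by the choice of $R'$ or by \eqref{eq:witness}, and hence in $X'_{\chi_i(a)}$ for every $X'\in Q_{i+1}$.

\emph{The contradiction.} By Lemma~\ref{lem:product}, the words $w_0*\cdots*w_{m-1}$ with $w_i\in K_i$ form an $L$-universal set. So for one of them, the map $a\mapsto(\chi_i(a\uh N_i))_{i\le m}$ has a constant value $(j_0,\dots,j_m)$ on $\Top(w_0*\cdots*w_{m-1})$. Choose $i<i'$ with $j_i=j_{i'}$. Take $a\in\Top(w_0*\cdots*w_{i-1})$, take $\tau$ from (2) for $a$ and $w_i$, and take $p\in\Top(w_{i+1}*\cdots*w_{i'-1})$. Then $(j_i,a*\tau*p)$ is secured in state $i'$, while $\chi_{i'}$ is constantly $j_i$ on $\Top(a*\tau*p)$. This contradicts (1).
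\end{proof}

\subsection{Proof of Theorem~\ref{thm:closed}}

By Lemmas~\ref{lem:cross} and~\ref{lem:extend}, every condition has an extension all of whose parts settle a given requirement.

We can also add a variable to every stem. Let $\Gc$ be the family of words of positive dimension. If $n\ge1$, it is available to each part, since $\Sub^n(U[x_0])=\emptyset$. Suppose that $n=0$ and that $X$ and $U$ witness that $\Gc$ is not available to $j$. As $\Sub^0(U[e\,x_0])=\{U[e]\}$ for constant $e$, we have $X_j^{U,\epsilon}=\emptyset$. Restrict to $U$ and to the covers with empty $j$th set, and delete $j$. After finitely many deletions, Lemma~\ref{lem:extend} applies to $\Gc$. Some part remains, because $P$ consists of covers.

Now let $F$ be a non-empty $\I$-closed class of $\ell$-colorings. Start from the condition with $W=\iota$ and $t=0$ whose parts are the sets $\Theta$ of at most $\delta_n$ colors, and whose class is $\{(f^{-1}(\Theta))_\Theta:f\in F\}$. These tuples are covers, by Corollary~\ref{cor:full} if $n\ge1$ and trivially if $n=0$. Alternately settle requirements over $\I$ and add variables. By K\"onig's lemma, there is an infinite path of parts, starting at some $\Theta$. The union $G$ of its stems meets all the requirements, so it is a reservoir above $\I$. Each of these stems $v$ is allowed by $\Theta$, so some $f\in F$ maps $\Sub^n(v)$ into $\Theta$. By compactness, a single $f\in F$ maps $\Sub^n(G)$ into $\Theta$. \qed

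\section{Arbitrary colorings}\label{sec:arbitrary}

We close the induction with the following theorem. Its proof adapts the witnesses for progress of~\cite[Section~6]{LP}.

\begin{theorem}\label{thm:arbitrary}
If $d_0,\dots,d_{n-1}$ and $r_0,\dots,r_n$ are finite, then
\[
d_n\le\kappa\sum_{i\le n}r_i\,d_{n-1-i}.
\]
\end{theorem}

\begin{corollary}\label{cor:finite}
All the numbers $d_n$ and $r_n$ are finite.
\end{corollary}
\begin{proof}
By induction, using Theorems~\ref{thm:closed} and~\ref{thm:arbitrary} alternately.
\end{proof}

Fix an ideal $\I$ and a coloring $f$ of the $n$-variable words. If $n\ge1$, apply Lemma~\ref{lem:limit}. After composing $f$ with the resulting reservoir and enlarging $\I$, we may assume that this reservoir is $\iota$. Put $g_n(e)=\{f(e)\}$. A \emph{palette} is a tuple $\Delta=(\Delta_i)_{i\le n}$, where $\Delta_i$ is a set of at most $\kappa r_i$ values of $g_i$. There are finitely many palettes, and at most $\kappa\sum_{i\le n}r_id_{n-1-i}$ colors of $f$ appear in each.

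\subsection{Witnesses for progress}

Let $W$ be a reservoir above $\I$ and $u$ a word of length $t$. A finite word $\tau$ over $A_t$ is \emph{$(u,\Delta)$-good} for $W$ if $g_i(W[a*e])\in\Delta_i$ for all $i\le n$, $a\in\Top(u)$ and $e\in\Sub^i(\tau)$.

\begin{definition}
For one of the targets $D$, the triple $(u,\Delta,D)$ is \emph{blocked} at $(W,t)$ if there is a requirement over $\I_W$ with target $D$ such that
\begin{enumerate}
\item[(1)] for each $z$, the family $\{\tau:W[u*\tau]\text{ has an output at }z\}$ is $\I_W$-dense;
\item[(2)] there is no $(u,\Delta)$-good $\tau$ such that $W[u*\tau]$ wins.
\end{enumerate}
\end{definition}

By (W1), a blocked triple stays blocked at $(W',t)$ for every $W'\le_tW$.

\begin{lemma}\label{lem:progress}
For every $(W,t)$ there is a map $\chi_t$ from the constant words of length $t$ to palettes such that, if $\chi_t$ is constantly $\Delta$ on $\Top(u)$, then no triple $(u,\Delta,D)$ is blocked at $(W,t)$.
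\end{lemma}
\begin{proof}
Let $\gamma=(\gamma_i)_{i\le n}$, where $\gamma_i$ colors the $i$-variable words over $A_t$. Call a word $w$ \emph{$\gamma$-thin} if each $\gamma_i$ takes at most $r_i$ values on $\Sub^i(w)$.

We claim that every $\I_W$-dense $\I_W$-c.e.\ family $\Sc$ has a $\gamma$-thin member. Otherwise the tuples $\gamma'$, with the same sets of colors, for which $\Sc$ has no $\gamma'$-thin member form a non-empty $\I_W$-closed class. Apply the definitions of $r_0,\dots,r_n$ in turn, each time keeping the members of the class which obey the bound on the reservoir obtained. We get a member $\gamma'$ and a $\gamma'$-thin reservoir $U$. Some $U[\sigma]$ lies in $\Sc$, a contradiction.

Now let $\gamma_i(e)=(g_i(W[a*e]))_a$, where $a$ ranges over the constant words of length $t$. Fix a target $D$, and a witnessing requirement for each blocked triple $(u,\Delta,D)$. Say that $w$ carries $\bigcup o_{u,\Delta}$ at $z$ if, for each such triple, there is $\tau\sqsubseteq w$ such that $W[u*\tau]$ outputs $o_{u,\Delta}$ at $z$ for its requirement. For each $z$, the words carrying a guess at $z$ form an $\I_W$-dense $\I_W$-c.e.\ family.

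Apply Lemma~\ref{lem:compact} to the class of all tuples $\gamma'$ with the same sets of colors as $\gamma$, where $\gamma'$ yields whatever is carried by a $\gamma'$-thin word. The claim, applied to a product of tuples, excludes case (2). So some $\gamma$-thin word $w_D$ carries a wrong guess. Define the $i$th entry of $\chi_t(a)$ to be
\[
\Bigl\{g_i(W[a*e]):e\in\bigcup\nolimits_D\Sub^i(w_D)\Bigr\},
\]
a set of size at most $\kappa r_i$. If $\chi_t$ is constantly $\Delta$ on $\Top(u)$, then every $\tau\sqsubseteq w_D$ is $(u,\Delta)$-good. If $(u,\Delta,D)$ were blocked, then $W[u*\tau]$ would win for one such $\tau$, contrary to (2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:arbitrary}}

There are finitely many triples for each $t$. So Lemma~\ref{lem:fusion} gives $W$ such that, for infinitely many $t$, every triple blocked at some $(W',t)$ with $W'\le_tW$ is blocked at $(W,t)$. Apply Theorem~\ref{thm:hj} to the corresponding maps $\chi_t$, extended arbitrarily to non-constant words. We get a reservoir $G$ above $\I_W$, a palette $\Delta$, and an infinite set $T$ of such $t$ for which $\chi_t$ is constantly $\Delta$ on $\Top(G\uh t)$.

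Let $S\le G$, let $M\in\NN$, and fix a requirement over $\I$. We find $S'\le_MS$ and $M'\ge M$ such that:
\begin{enumerate}
\item[(i)] $W[S'[\iota_{M'}]]$ wins, or for some $z$ no $W[S'[\iota_{M'}*\tau]]$ has an output at $z$;
\item[(ii)] $g_i(W[S'[e]])\in\Delta_i$ whenever $\dim e=i\le n$ and all levels of $e$ lie in $[M,M')$;
\item[(iii)] $f(W[S'[e]])\in g_i(W[S'[e^{M'}]])$ whenever the $n$-variable word $e$ straddles $M'$ and $i=\dim e^{M'}$.
\end{enumerate}
It suffices to obtain (i) and (ii). They persist under $\le_{M'}$, and (iii) is then arranged by Lemma~\ref{lem:limit}, or is vacuous if $n=0$.

If the second alternative of (i) can be achieved with $M'=M$, we are done. Otherwise choose $t\in T$ with $t\ge|S[\iota_M]|$, and write $S[\iota_M*0^t*\iota]=u*U$ with $|u|=t$ and $\dim u=M$. Equip $U$ with $\I_S$ and let $W'=W[\iota_t*U]$. Since $u$ is a full subword of $G\uh t$, no triple $(u,\Delta,D)$ is blocked at $(W,t)$, and hence none is blocked at $(W',t)$.

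For every reservoir $R$ above $\I_S$, we have $u*U[R]\le_MS$ by (W2). So our case assumption gives clause (1) in the definition of blocking at $(W',t)$. Therefore clause (2) fails: some $\tau$ is $(u,\Delta)$-good for $W'$, and $W'[u*\tau]$ wins. Put $S'=u*U[\tau*\iota]$ and $M'=M+\dim\tau$. Then (i) holds. For $e$ as in (ii), (W2) gives $W[S'[e]]=W'[a*e']$ with $a\in\Top(u)$ and $e'\in\Sub^i(\tau)$. So (ii) holds.

Iterate this step from $(S_0,M_0)=(G,0)$ through all requirements over $\I$. The $M_s$ tend to infinity, because the second alternative of (i) is impossible for a functional which outputs $\emptyset$ as soon as it has seen a prescribed number of variables. Let $S_\infty=\bigcup_sS_s[\iota_{M_s}]$. Then $W[S_\infty]$ is a reservoir above $\I$, and (ii) and (iii) of every stage hold for $S_\infty$. Let $e$ be an $n$-variable word, with first level in $[M_s,M_{s+1})$. Either all its levels lie in this interval, or it straddles $M_{s+1}$ and all levels of $e^{M_{s+1}}$ lie in the interval. In both cases $f(W[S_\infty[e]])$ appears in $\Delta$. \qed

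\section{Level-homogeneity and the Catalan bounds}\label{sec:level}

\subsection{Level-homogeneity}

We now use the fact that $d_n$ does not depend on $k$.

\begin{theorem}\label{thm:level}
Every coloring $f$ of the $n$-variable words has a level-homogeneous reservoir above any given ideal.
\end{theorem}
\begin{proof}
Let $m>\binom{d_n}{2}$. View a $km$-word as an $m$-tuple of $k$-words with the same levels, and color it by $F(e_1,\dots,e_m)=(f(e_1),\dots,f(e_m))$. Take a reservoir $(W_1,\dots,W_m)$ on which $F$ has at most $d_n$ values.

Suppose $W_j$ is not level-homogeneous, so that $f(W_j[e])\ne f(W_j[e'])$ for some $e,e'$ with the same levels. Compare $(W_1[e],\dots,W_m[e])$ with the tuple in which $W_j[e]$ is replaced by $W_j[e']$. They give two values of $F$ which differ exactly in coordinate $j$. Distinct $j$ give distinct pairs of values, so some $W_j$ is level-homogeneous.
\end{proof}

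\subsection{Classes of colorings of sets}

A \emph{set reservoir} is an infinite set $H$ equipped with an ideal $\I_H$ containing it. We write $H'\le H$ if $H'\subseteq H$ and $\I_{H'}\supseteq\I_H$. Coloring words according to their levels shows that every coloring of $[H]^m$ takes at most $d_{m-1}$ values on $[H']^m$ for some $H'\le H$.

\begin{lemma}\label{lem:sets}
Let $P$ be a non-empty $\I$-closed class of $\ell$-colorings of $[\NN]^m$, where $m\ge1$. There are $f\in P$ and an infinite set $G$ such that $G\oplus(f\uh[G]^m)$ belongs to an ideal including $\I$.
\end{lemma}
\begin{proof}
Call a coloring of $[H]^m$ \emph{persistent} if it takes all its values on every $H'\le H$. Every coloring becomes persistent below any set reservoir, and then has at most $d_{m-1}$ values. Choose $H_0$ above $\I$ and a persistent coloring $c$ of $[H_0]^m$ with as many values as possible. Given $H\le H_0$ and a coloring $g$ of $[H]^m$, make $(c,g)$ persistent on some $H'\le H$. It has no more values than $c$, so $g=\varphi\circ c$ on $[H']^m$ for some map $\varphi$.

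A condition is a triple $(F,H,Q)$, where $H\le H_0$, the finite set $F$ lies below $\min H$, and $Q\subseteq P$ is a non-empty $\I_H$-closed class whose members agree on $[F]^m$. Its stem lists the elements of $F$ in order, each with the colors of the $m$-subsets of $F$ of which it is the maximum. Requirements apply to such sequences as they do to words. We can always add an element to $F$ by passing to a relatively clopen subclass of $Q$. It remains to show how to meet a requirement.

For $f\in Q$ and $y_1<\dots<y_m$ in $H$, let
\[
\tilde f(y_1,\dots,y_m)=\bigl(f(E\cup\{y_1,\dots,y_{m-|E|}\})\bigr)_{E\subseteq F,\ |E|<m}.
\]
If $H'\subseteq H$ is infinite and $\tilde f_1=\tilde f_2$ on $[H']^m$, then $f_1=f_2$ on $[F\cup H']^m$. Say that $(H,Q)$ \emph{realizes} $\varphi$ if $\tilde f=\varphi\circ c$ on $[H']^m$ for some $f\in Q$ and $H'\le H$. The set of realized maps is finite and non-empty, and can only decrease when $H$ and $Q$ are shrunk. So we may assume that a fixed $\varphi$ is realized by every shrinking of $(H,Q)$.

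Let $f$ yield the outputs of the stems determined by $F\cup E$ and $f$, for finite $E\subseteq H$, and apply Lemma~\ref{lem:compact}. In case (1), extend to a winning stem. In case (2), choose $f_i\in Q_i$ for $i=1,\dots,s$ in turn, shrinking $H$ each time, so that finally $\tilde f_i=\varphi\circ c$ on $[H']^m$ for all $i$. The $f_i$ agree on $[F\cup H']^m$, so $f_1$ yields nothing at $z$ from sets $E\subseteq H'$. Let $Q'$ be the class of members of $Q$ with this property. Then $(F,H',Q')$ is a condition which prevents any output at $z$.

Along a sequence of conditions treating all requirements over $\I$, let $G$ be the union of the sets $F$, and take $f$ in the intersection of the classes $Q$.
\end{proof}

\subsection{The bounds}

\begin{theorem}\label{thm:bounds}
For every $n$, we have $r_n\le\kappa^nC_n$ and $d_n\le\kappa^{n+1}C_{n+1}$.
\end{theorem}
\begin{proof}
It suffices to prove $r_n\le d_{n-1}$. Theorem~\ref{thm:arbitrary} then gives $d_n\le\kappa\sum_{i\le n}d_{i-1}d_{n-1-i}$, and the bounds follow from the Catalan recursion. For $n=0$, use Theorem~\ref{thm:closed}.

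Let $n\ge1$, and let $P$ be a non-empty $\I$-closed class of colorings of the $n$-variable words. By Theorem~\ref{thm:level}, some $W$ above $\I$ is level-homogeneous for a member of $P$. The members $f$ for which $W$ is level-homogeneous form an $\I_W$-closed class. Each induces a coloring $\bar f$ of $[\NN]^{n+1}$, sending the set of levels of $e$ to $f(W[e])$. By Lemma~\ref{lem:sets}, there are such an $f$ and a set reservoir $H$ above $\I_W$ with $\bar f\uh[H]^{n+1}\in\I_H$.

We finish as in Wang~\cite{Wang}. Identify $H$ with $\NN$. Apply Lemma~\ref{lem:fusion} to the following property of $(V,t)$: for each $n$-subset $E$ of the first $t$ levels of $V$, the color $\bar f(E\cup\{y\})$ is the same for all later levels $y$. This property is achieved by the pigeonhole principle, replacing unwanted variables by $0$. The levels of the resulting word form a set reservoir on which $\lim_y\bar f(E\cup\{y\})$ exists for every $n$-subset $E$. On a smaller set reservoir, these limits lie in a set $\Theta$ of at most $d_{n-1}$ colors. A greedy search using $\bar f$ now gives an infinite subset $Y$, in the same ideal, with $\bar f([Y]^{n+1})\subseteq\Theta$. Let $U$ have $x_i$ at the $i$th element of $Y$ and $0$ elsewhere. Then $f$ maps $\Sub^n(W[U])$ into $\Theta$.
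\end{proof}

\section{Applications and conclusion}\label{sec:app}

We return to ordinary variable words, that is, to $k=1$.

\subsection{Proof of the main theorems}

\emph{Avoidance.} Let $Z$ avoid the chosen targets, and let $\I$ consist of the $Z$-computable sets. A $Z$-computable coloring forms a one-point $\I$-closed class. Take a single target of type (b) or (c) in Example~\ref{ex:targets}. Theorem~\ref{thm:bounds} gives cone and PA avoidance for $\CSL^n_{<\infty,C_n}$, and their strong versions for $\CSL^n_{<\infty,C_{n+1}}$. As $C_1=1$, this covers $\CSL^1$, and the ordered setting covers $\OVW^0$. Theorem~\ref{thm:level}, for targets of types (a), (b) and (c), gives the first sentence of Main Theorem~\ref{mt:level}.

\smallskip\noindent
\emph{Models.} Take the single target of Example~\ref{ex:targets}(d). By Theorem~\ref{thm:bounds} in both settings, there is an increasing sequence of ideals whose union contains a solution to each of its instances of $\OVW^0$ and of $\CSL^n_{<\infty,C_n}$, for all $n$. This union is an $\omega$-model of $\RCA_0$ consisting of weak sets, so $\WWKL_0$ fails in it. This proves Main Theorem~\ref{mt:wkl} and the last sentence of Main Theorem~\ref{mt:catalan}.

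There are two hyperimmune functions and a computable instance of $\RT^2_2$ each of whose solutions computes a function dominating one of them (see~\cite[Section~4]{LP}). Add the two corresponding targets, so that $\kappa=3$. Theorem~\ref{thm:level} and the equality $r_0=1$ give, in the same way, the model of Main Theorem~\ref{mt:level}.

\smallskip\noindent
\emph{Lower bounds.} Cholak and Patey~\cite{CP} proved that if $1\le d<C_m$, there is a coloring $g$ of $[\NN]^m$ such that every infinite set on which $g$ takes at most $d$ values computes $\emptyset'$. If $d<C_{n+1}$, take $m=n+1$ and color each $n$-variable word by the $g$-color of its levels. Every solution computes $\emptyset'$, so both strong properties fail.

If $d<C_n$, take $m=n$. There is a coloring $g'$ of $[\NN]^{n+1}$ of non-PA degree with $\lim_yg'(E\cup\{y\})=g(E)$ for all $E$. Indeed, build $g'$ by finite extensions, promising at each stage, for one more $E$, that all further values $g'(E\cup\{y\})$ with $y>\max E$ equal $g(E)$. The extensions respecting finitely many promises form a computable set. So the requirements for Example~\ref{ex:targets}(c) can be met as in Lemma~\ref{lem:fusion}. The $g'$-computable instance which colors words by the $g'$-color of their levels has only solutions computing $\emptyset'$. This completes the proof of Main Theorem~\ref{mt:catalan}. \qed

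\subsection{Dual Ramsey theorem and the Henson graph}

The Open Dual Ramsey theorem for partitions into three parts and the indivisibility of the triangle-free Henson graph both follow from $\CSL^1$ over $\RCA_0$ \cite[Sections~7 and~9]{LP}. Main Theorem~\ref{mt:wkl} therefore gives the following.

\begin{corollary}
Neither the Open Dual Ramsey theorem for partitions into three parts nor the indivisibility of the triangle-free Henson graph implies $\WWKL_0$ over $\RCA_0$.
\end{corollary}

\subsection{Optimality}

Main Theorem~\ref{mt:level} does not extend to infinitely many hyperimmunities.

\begin{proposition}
$\LCSL^0$ does not admit strong preservation of $\omega$ hyperimmunities.
\end{proposition}
\begin{proof}
Let $h:\NN\to\NN$ be sufficiently Cohen generic. For each $i$, the increasing enumeration $p_i$ of $\{t:h(t)\ne i\}$ is hyperimmune. Color a constant word $w$ over $\{0,1\}$ by its letter at position $h(|w|)$, or by $0$ if there is none. Let $W$ be level-homogeneous, with first level $i$. At any later level $t$, both letters occur at position $i$ among the members of $\Sub^0(W)$ of length $t$. Hence $h(t)\ne i$, and $W$ computes a function dominating $p_i$.
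\end{proof}

The restriction to $n=0$ in the ordered setting is also necessary. The ordered theorem for $1$-variable words implies $\ACA_0$~\cite{LHP}, and it follows from its level version together with $\RT^2$. Since $\RT^2$ admits cone avoidance, that level version does not.

\end{document}
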